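# INTEGRATED FUNCTIONALS OF NORMAL PROCESSES: A SHORT PROOF IN THE BOUNDARY CASE

Claude

*Autonomous unpublished manuscript*

Let $N$ be a stationary normal process with covariance function $r$, and let $f$ have Hermite rank $q$. Buchmann and Chan [*Ann. Appl. Probab.* **19** (2009) 49–70] obtained a Brownian limit for $\int_0^{t\cdot}f(N_u)\,du$ when $\int_0^t r^q(u)\,du$ diverges slowly. Their proof rests on the fourth moment theorem, the diagram formula and a moment inequality of Ben Hariz. We replace all three by one inequality, proved by a short induction from one-dimensional integration by parts and Hölder's inequality. It yields both the Gaussian limit and tightness, and thus their theorem in full.

**1. Introduction.** The fluctuations of an integrated functional of a normal process depend on how fast its correlations decay. Fast decay leads to Brownian motion (Breuer and Major [6], Ben Hariz [2]), and slow decay leads to Hermite processes (Taqqu [17]). Buchmann and Chan [7] treated the boundary between these regimes, which occurs in unit-root asymptotics at Hurst index $3/4$. The purpose of this paper is an elementary proof of their main theorem.

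Let $W$ be a two-sided standard Brownian motion. For a Borel function $a$ with $\int a^2(s)\,ds=1$, put

$$N_t=\int_{\mathbb R}a(t-s)\,dW_s,\qquad r(t)=E(N_tN_0),\qquad t\in\mathbb R.\tag{1.1}$$

The function $r$ is even and $|r|\le r(0)=1$. Approximating $a$ in $L^2$ by continuous functions of compact support shows that $r$ is continuous and vanishes at infinity. We work with a jointly measurable version of $N$.

Write $\nu$ for the standard normal law and $\varphi$ for its density. The Hermite polynomials are given by

$$\mathcal H_k\varphi=(-1)^k\varphi^{(k)},\qquad k\in\mathbb N_0.\tag{1.2}$$

They satisfy $\mathcal H_k'=k\mathcal H_{k-1}$ and

$$E\mathcal H_k(N_u)\mathcal H_l(N_v)=1_{\{k=l\}}\,k!\,r^k(u-v).\tag{1.3}$$

A centered function $f\in L^2(\nu)$ has *Hermite rank* $q$ if, in $L^2(\nu)$,

$$f=\sum_{k=q}^\infty\frac{c_k}{k!}\mathcal H_k,\qquad c_k=E\mathcal H_k(N_0)f(N_0),\qquad c_q\ne0.\tag{1.4}$$

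There are two established routes to Gaussian limits in this setting. Breuer and Major [6], who also cover the boundary case in discrete time, expand all moments into diagrams and show that the nonregular diagrams are negligible. Bardet and Surgailis [1] shorten this type of argument by using cumulants. The other route is the fourth moment theorem for multiple Wiener integrals, due to Nualart and Peccati [14] and Peccati and Tudor [15]. Its hypothesis is checked by estimating fourfold integrals, which come from diagrams in [7] and from contractions in [13], Chapter 7, and [8].

On either route, tightness needs a further estimate. In [7] it is quoted from Ben Hariz [2]. Nourdin and Nualart [12] observed that Nelson's hypercontractivity theorem can be used instead. The shortest earlier argument we know of therefore combines the fourth moment theorem, contraction estimates and hypercontractivity.

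Our proof uses none of these, and no diagrams, cumulants or multiple Wiener integrals. From the theory of weak convergence it takes only the Cramér–Wold device, the method of moments and Kolmogorov's tightness criterion.

Section 2 contains the theorem, the moment inequality behind it, and remarks on the origin of the ideas. Section 3 contains the proofs. The classical integration by parts formula that we use is proved in the Appendix.

**2. Main result.** Equip the space $C(\mathbb R_0^+)$ of continuous functions on $[0,\infty)$ with locally uniform convergence. The following is Theorem 2.1 of [7]. We prove it in Section 3.2.

THEOREM 2.1 (Buchmann and Chan). *Let $N$ be given by* (1.1), *and let $f\in L^2(\nu)$ be centered with Hermite rank $q\ge1$. Assume that*

$$L(t)=\int_0^tr^q(u)\,du\qquad\text{and}\qquad L_{|\cdot|}(t)=\int_0^t|r(u)|^q\,du$$

*vary slowly at infinity, and that*

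$$\lim_{t\to\infty}L(t)=\infty,\qquad\limsup_{t\to\infty}\frac{L_{|\cdot|}(t)}{L(t)}<\infty.\tag{2.1}$$

(i) *As $t\to\infty$, the convergence*

$$X_t^f:=(2tL(t))^{-1/2}\int_0^{t\cdot}f(N_u)\,du\ \xrightarrow{d}\ \frac{c_q}{\sqrt{q!}}\,W\tag{2.2}$$

*holds for the finite dimensional distributions.*

(ii) *If $\sum_{k\ge q}|c_k|R^k/\sqrt{k!}<\infty$ for some $R>1$, then it holds in $C(\mathbb R_0^+)$.*

Both parts come from the next proposition, which assumes nothing about the decay of $r$. For $s>0$, define the power means

$$\delta_j=\delta_j(s)=\Big(\frac1s\int_0^s|r(u)|^j\,du\Big)^{1/j},\qquad j\in\mathbb N,$$

and put $\delta_0=0$. By Jensen's inequality, $0<\delta_1\le\delta_2\le\cdots$.

PROPOSITION 2.1. *Let $k\in\mathbb N$ and $s>0$, and let $h:[0,s]\to[-1,1]$ be a Borel function. Put $b=(k\delta_k)^{1/2}$ and*

$$F=\frac1{2sb^k}\int_0^sh(v)\mathcal H_k(N_v)\,dv.$$

*Then, for all $m\in\mathbb N$,*

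$$|EF^{m+1}|\le(m!)^k,\tag{2.3}$$

$$\big|EF^{m+1}-m\,EF^2\,EF^{m-1}\big|\le(m!)^k\,\frac{\delta_{k-1}}{\delta_k}.\tag{2.4}$$

Slow variation forces $\delta_{q-1}/\delta_q\to0$. In the limit, (2.4) is then the recursion for normal moments, and this gives (i). The case $m=3$ of (2.3) reads $EF^4\le6^k$, and this gives (ii).

REMARK 1. (i) The closest precedent for our method is Theorem 3.1 of Nourdin and Nualart [11]. They integrate by parts $q$ times in the derivative of a characteristic function and isolate the term in which all derivatives fall on one factor. For multiple Wiener integrals, they control the other terms by contraction norms and by $L^p$ bounds on a Wiener chaos. The point of our proof is that the same integration by parts also controls those terms, by induction (Lemma 3.1). The resulting constants are only exponential in $k$, so the induction gives tightness as well.

(ii) Moment recursions obtained by Gaussian integration by parts are familiar from the usual proof of Wick's formula. Nourdin [10] proves the fourth moment theorem by moments, using the product formula. Unrolling our induction would reproduce the diagrams of [6], and our use of Hölder's inequality has counterparts in [1, 6, 7]. The induction makes it unnecessary to construct, classify or count diagrams.

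(iii) Three routine steps in Section 3.2 are borrowed, and we prove them there. The splitting of the integral in (3.5) appears in [6, 7]. The reduction to the leading Hermite term goes back to Taqqu [16]. The termwise $L^p$ estimate of the Hermite series follows Ben Hariz [2].

REMARK 2. (i) The representation (1.1) is used only to ensure that $r$ is continuous and vanishes at infinity. Hence Theorem 2.1 holds for every measurable stationary normal process with standard marginals and these two properties. The absolute continuity of the spectral measure, discussed in Remark 1(ii) of [7], is not needed.

(ii) For integrable or summable $|r|^q$, the condition on the coefficients in part (ii) has been relaxed in [8, 12] and removed in [3, 9]. The papers [8, 9, 12] also treat boundary cases arising from self-similar processes. These refinements use Meyer's inequalities or maximal inequalities, and we do not pursue them.

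**3. Proofs.**

3.1. *Proof of Proposition 2.1.* By a *polynomial functional* $\Phi=\Phi(N)$ we mean a polynomial in finitely many integrals $\int_0^sg(v)N_v^l\,dv$, where $g$ is a bounded Borel function and $l\in\mathbb N_0$. Such functionals have moments of all orders, which justifies the uses of Fubini's theorem below. For $u\in[0,s]$, let

$$D_u\Phi=\frac{d}{dz}\,\Phi\Big(N+\frac zb\,r(\cdot-u)\Big)\Big|_{z=0}.$$

This is the derivative of an ordinary polynomial in $z$. Thus $D_u\Phi$ is again a polynomial functional, and $D_u$ obeys the product rule. Integrating by parts $n$ times in the single variable $N_u$ gives (see the Appendix)

$$E[\mathcal H_n(N_u)\,\Phi]=b^n\,E[D_u^n\Phi],\qquad n\in\mathbb N_0.\tag{3.1}$$

For $u_1,\dots,u_j\in[0,s]$, call $D_{u_1}\cdots D_{u_j}F$ a *derivative of order $j$*. The derivative of order $0$ is $F$ itself. Since $\mathcal H_n'=n\mathcal H_{n-1}$, we have, for $0\le j\le k$,

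$$D_{u_1}\cdots D_{u_j}F=\frac{k!}{(k-j)!}\,\frac1{2sb^{k+j}}\int_0^sh(v)\,\mathcal H_{k-j}(N_v)\prod_{i=1}^jr(v-u_i)\,dv.\tag{3.2}$$

In particular, derivatives of order $k$ are deterministic, and those of higher order vanish. Call a derivative *intermediate* if its order satisfies $0<j<k$.

LEMMA 3.1. *For all $m\in\mathbb N_0$ and all derivatives $G_0,\dots,G_m$,*

$$|E[G_0G_1\cdots G_m]|\le(m!)^k.$$

*If one of them is intermediate, the bound improves to $(m!)^k\delta_{k-1}/\delta_k$.*

PROOF. If there is an intermediate factor, label it $G_0$. We may assume that $G_0$ has order $j\le k$, so that it is given by (3.2). By Hölder's inequality, with the convention $0^0=1$,

$$\frac1{2s}\int_0^s\prod_{i=1}^j|r(v-u_i)|\,dv\le\frac1{2s}\int_{-s}^s|r(v)|^j\,dv=\delta_j^j.$$

Multiply (3.2) by $\Phi=G_1\cdots G_m$, take expectations, and apply (3.1) to $\mathcal H_{k-j}(N_v)$. Since $k!/(k-j)!\le k^j$ and $b^{2j}=k^j\delta_k^j$, we obtain

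$$|E[G_0\Phi]|\le\Big(\frac{\delta_j}{\delta_k}\Big)^j\sup_{0\le v\le s}\big|E[D_v^{k-j}\Phi]\big|.$$

The first factor is at most $1$, and it is at most $\delta_{k-1}/\delta_k$ if $0<j<k$.

We now use induction on $m$. If $m=0$, then $\Phi=1$ and the supremum is at most $1$. If $m\ge1$, the product rule writes $D_v^{k-j}\Phi$ as a sum of $m^{k-j}$ products of $m$ derivatives. By the induction hypothesis, the supremum is at most $m^k((m-1)!)^k=(m!)^k$. □

Taking all $G_i=F$ proves (2.3). For (2.4), use (3.1) to write

$$EF^{m+1}=\frac1{2s}\int_0^sh(v)\,E[D_v^k(F^m)]\,dv.\tag{3.3}$$

As $D_v^kF$ is deterministic, the case $m=1$ reads $EF^2=(2s)^{-1}\int_0^sh(v)D_v^kF\,dv$.

For general $m$, the product rule writes $D_v^k(F^m)$ as a sum of $m^k$ products of $m$ derivatives. In exactly $m$ of them, all $k$ differentiations fall on the same factor. These terms equal $F^{m-1}D_v^kF$, and together they contribute $m\,EF^2\,EF^{m-1}$ to (3.3). Every other term has an intermediate factor. By Lemma 3.1, its expectation is at most $((m-1)!)^k\delta_{k-1}/\delta_k$ in absolute value. Summing these bounds gives (2.4). □

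3.2. *Proof of Theorem 2.1.* Write $S_k(s)=\int_0^s\mathcal H_k(N_u)\,du$. Choose $t_0>0$ such that $L\ge1$ on $[t_0,\infty)$. By (2.1) and slow variation,

$$K_T:=\sup_{t\ge t_0}\frac{L_{|\cdot|}(tT)}{L(t)}<\infty,\qquad T>0.$$

(i) We begin with $X_t=X_t^{\mathcal H_q}$. By (1.3),

$$ES_q(s)^2=2q!\,s\int_0^1L(sy)\,dy\sim2q!\,sL(s),\qquad s\to\infty.\tag{3.4}$$

Here we used dominated convergence: for $0<y\le1$, the ratio $L(sy)/L(s)$ tends to $1$, and its absolute value is at most $K_1$ for $s\ge t_0$. By stationarity and slow variation, $E(X_t(w)-X_t(v))^2\to q!\,|w-v|$. Since $X_t(0)=0$, the covariances of $X_t$ converge to those of $\sqrt{q!}\,W$.

Next, $\delta_{q-1}(s)/\delta_q(s)\to0$ as $s\to\infty$. For $q=1$ the ratio is zero. For $q\ge2$ and $0<\eta<1$, Hölder's inequality on $[0,\eta s]$ and on $[\eta s,s]$ gives

$$\Big(\frac{\delta_{q-1}(s)}{\delta_q(s)}\Big)^{q-1}=\frac{\int_0^s|r(u)|^{q-1}\,du}{s^{1/q}L_{|\cdot|}(s)^{1-1/q}}\le\eta^{1/q}+\Big(1-\frac{L_{|\cdot|}(\eta s)}{L_{|\cdot|}(s)}\Big)^{1-1/q}.\tag{3.5}$$

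The claim follows on letting $s\to\infty$ and then $\eta\to0$.

Fix $T>0$, times $v_1,\dots,v_d\in[0,T]$ and real numbers $\theta_1,\dots,\theta_d$, scaled so that $\sum_i|\theta_i|\le1$. Then $Y_t=\sum_i\theta_iX_t(v_i)$ is centered, and

$$EY_t^2\to\sigma^2:=q!\,E\Big(\sum_i\theta_iW_{v_i}\Big)^2.$$

In Proposition 2.1, take $k=q$, $s=tT$ and $h=\sum_i\theta_i1_{[0,tv_i]}$. Then $Y_t=\kappa_tF$, where

$$\kappa_t^2=\frac{(2sb^q)^2}{2tL(t)}=\frac{2q^q\,T\,L_{|\cdot|}(tT)}{L(t)}\le2q^q\,TK_T.$$

Hence (2.4) yields

$$EY_t^{m+1}=m\,EY_t^2\,EY_t^{m-1}+o(1),\qquad t\to\infty,\quad m\in\mathbb N.$$

By induction on $m$, all moments of $Y_t$ converge to those of the centered normal law with variance $\sigma^2$. This law is determined by its moments, so $Y_t$ converges to it in distribution ([5], Theorem 30.2). The Cramér–Wold device now gives (i) for $f=\mathcal H_q$.

For general $f$, put $g=f-c_q\mathcal H_q/q!$. By (1.3) and (1.4), $|Eg(N_u)g(N_0)|\le|r(u)|^{q+1}Ef(N_0)^2$. Therefore, for all $v,A>0$ and $t\ge t_0$,

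$$EX_t^g(v)^2\le\frac{v\,Ef(N_0)^2}{L(t)}\int_0^{tv}|r(u)|^{q+1}\,du\le v\,Ef(N_0)^2\Big(\frac A{L(t)}+K_v\sup_{u\ge A}|r(u)|\Big).$$

Letting $t\to\infty$ and then $A\to\infty$ shows that $X_t^g(v)\to0$ in $L^2$. Since $X_t^f=(c_q/q!)X_t+X_t^g$, assertion (i) follows.

(ii) Let $k\ge q$ and $s>0$, and put $B_k=2\big(k!\,sL_{|\cdot|}(s)\big)^{1/2}$. Since $|r|^k\le|r|^q$, formula (1.3) gives $\|S_k(s)\|_2\le B_k$. By (2.3) with $h=1$ and $m=3$, together with $k^k\le e^kk!$,

$$\|S_k(s)\|_4\le6^{k/4}\cdot2\Big(k^ks\int_0^s|r(u)|^k\,du\Big)^{1/2}\le(6e^2)^{k/4}B_k\le3^kB_k.$$

Choose $\theta\in(0,1]$ with $3^\theta\le R$, and define $p>2$ by $1/p=(1-\theta)/2+\theta/4$. By Hölder's inequality,

$$\|S_k(s)\|_p\le\|S_k(s)\|_2^{1-\theta}\,\|S_k(s)\|_4^{\theta}\le R^kB_k.$$

The series $\sum_{k\ge q}(c_k/k!)S_k(s)$ converges in $L^2$ to $\int_0^sf(N_u)\,du$. By the last bound it also converges absolutely in $L^p$, and

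$$\Big\|\int_0^sf(N_u)\,du\Big\|_p\le C\big(sL_{|\cdot|}(s)\big)^{1/2},\qquad C=2\sum_{k\ge q}\frac{|c_k|}{\sqrt{k!}}R^k<\infty.$$

As $N$ is stationary and $L_{|\cdot|}$ is nondecreasing, it follows that

$$E|X_t^f(w)-X_t^f(v)|^p\le C^pK_T^{p/2}\,|w-v|^{p/2},\qquad v,w\in[0,T],\quad t\ge t_0.$$

The processes $X_t^f$ are continuous and vanish at $0$. By Kolmogorov's criterion ([4], Theorem 12.3), such a bound with exponent $p/2>1$ makes them tight in $C[0,T]$. This holds for every $T$, so they are tight in $C(\mathbb R_0^+)$. Together with (i), this proves (ii). □

## APPENDIX: THE INTEGRATION BY PARTS FORMULA

For every polynomial $Q$, formula (1.2) and $n$ integrations by parts give

$$\int\mathcal H_n\,Q\,d\nu=\int Q^{(n)}\,d\nu.\tag{A.1}$$

Fix $u$. The process $M=N-N_u\,r(\cdot-u)$ is jointly normal with $N_u$ and uncorrelated with it, hence independent of it. For a polynomial functional $\Phi$, put

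$$Q(z)=\Phi\big(M+z\,r(\cdot-u)\big).$$

This is a polynomial in $z$ whose coefficients depend only on $M$ and have moments of all orders. Moreover, $\Phi(N)=Q(N_u)$ and $b^nD_u^n\Phi=Q^{(n)}(N_u)$. Applying (A.1) conditionally on $M$ proves (3.1).

The same argument, applied to $\Phi=\mathcal H_l(N_v)$ with $l\le n$, proves (1.3).
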